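# The half-integer law for the quantum Rabi spectrum: the reformulated Braak conjecture and an optimal Weyl law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E_0\le E_1\le\cdots$ be the eigenvalues of the symmetric or asymmetric quantum Rabi model with coupling $g$. We prove that $E_j+g^2\le j/2$ for all $j$ and all parameters, with equality exactly at level crossings. Above an explicit threshold we also prove $E_j+g^2\ge (j-1)/2$. We prove all three inequalities that Lanuza conjectured as the replacement for Braak's conjecture, and the one clause of Braak's original conjecture that has not been refuted. The lower bound is a case of a general theorem: for convex quadratic Hamiltonians with $d\times d$ matrix coefficients, the error in Weyl's law is at most $d/2$ at every energy above the bottom of the highest classical band. The constant $d/2$ is optimal.

## 1. Introduction

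Let $p=-i\,d/dq$ and $a=(q+ip)/\sqrt2$. The asymmetric quantum Rabi Hamiltonian on $L^2(\mathbb R;\mathbb C^2)$ is

$$H=a^\dagger a+g\sigma_x(a+a^\dagger)+\Delta\sigma_z+\epsilon\sigma_x,\qquad g,\Delta,\epsilon\in\mathbb R. \tag{1}$$

Write $E_0\le E_1\le\cdots$ for its eigenvalues, with multiplicity, and put $x_j=E_j+g^2$.

The case $\epsilon=0$ is the quantum Rabi model. It commutes with the parity $\sigma_z(-1)^{a^\dagger a}$. Let $E_0^\pm\le E_1^\pm\le\cdots$ be the eigenvalues of parity $\pm1$, and for $n\ge 0$ put

$$B_n^\pm=\#\{k:\ n\le E_k^\pm+g^2<n+1\}.$$

### Previous results

For $\epsilon=0$ the eigenvalues are understood in two limits. Hiroshima and Shirai [HS] and Reyes-Bustos and Wakayama [RW] used the spectral zeta function to show that $x_{2n},x_{2n+1}\to n$ as $|g|\to\infty$. Boutet de Monvel and Zielinski [BZ] found three-term asymptotics as $n\to\infty$.

The basic question is where the eigenvalues lie when no limit is taken. Braak [Br] conjectured that

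$$B_n^\pm\le2,\qquad B_n^\pm+B_{n+1}^\pm\le3,\qquad B_n^\pm+B_{n+1}^\pm\ge1. \tag{2}$$

Rudnick [Ru] proved (2) for a set of $n$ of density one. Lanuza [La] reported numerical counterexamples to the two upper bounds. Batchelor and Li [BL] showed that $B_n^\pm$ is unbounded as the parameters vary. They also proved (2) when $n\ge g^2+|\Delta|$ or $|\Delta|\le1$.

As the replacement for (2), Lanuza conjectured that for all parameters and all $n\ge0$,

$$|E_n^+-E_n^-|\le1,\qquad E_{n+1}^\pm-E_n^\pm\le2,\qquad E_n^\pm+g^2\le n+\tfrac12, \tag{3}$$

with strict inequalities if $g\ne0$. He proved (3) for $|\Delta|\le\frac12$, and the third inequality for $n=0$. The second inequality, and the bound $B_n^++B_n^-\ge1$, had been suggested by Braak, Nguyen, Reyes-Bustos and Wakayama [BNRW].

### New results

**Theorem A.** *Let $\epsilon=0$. The inequalities (3) hold for all $g,\Delta\in\mathbb R$ and all $n\ge0$, and they are strict if $g\neq0$. Moreover $B_n^\pm+B_{n+1}^\pm\ge1$ and $B_n^++B_n^-\ge1$ for all $n\ge0$.*

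The underlying law does not need the parity symmetry.

**Theorem B (half-integer law).** *For all $g,\Delta,\epsilon\in\mathbb R$ and all $j\ge0$:*

1. *$x_j\le j/2$, with equality if and only if $x_j=x_{j+1}$.*
2. *$x_j\ge (j-1)/2$ whenever $j\ge2g^2+2\sqrt{\Delta^2+\epsilon^2}$.*
3. *$x_{j+1}-x_j\le1$, with strict inequality if $g\Delta\ne0$.*

For $\epsilon=0$ and $n\ge g^2+|\Delta|$ this gives

$$n-\tfrac12\le x_{2n}\le n\le x_{2n+1}\le n+\tfrac12.$$

In the same range, the argument of [BL] places these two levels in $(n-1,n+1)$. A threshold is necessary in part 2: for $g=\epsilon=0$ the bound fails for every $j<2|\Delta|-1$.

Part 2 is a case of a more general theorem. Let

$$h(q,p)=A_1p^2+2A_2\,qp+A_3q^2+A_4p+A_5q+A_6,\qquad \begin{pmatrix}A_1&A_2\\A_2&A_3\end{pmatrix}>0, \tag{4}$$

where the $A_i$ are Hermitian $d\times d$ matrices. Let $H$ be the Weyl quantization of $h$, obtained by replacing $2qp$ with $qp+pq$. Let $N_<(E)$ and $N_\le(E)$ count its eigenvalues $<E$ and $\le E$. Define

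$$\mathcal V(E)=\frac1{2\pi}\iint\#\{\text{eigenvalues of }h(q,p)\text{ below }E\}\,dq\,dp,\qquad E_*=\min_{q,p}\lambda_{\max}\big(h(q,p)\big).$$

**Theorem C (optimal Weyl law).** *The function $\mathcal V$ is affine on $[E_*,\infty)$. For every $E\ge E_*$ there are $\theta_1,\dots,\theta_d\in(0,1]$ such that*

$$N_<(E)=\mathcal V(E)+\frac d2-\sum_{k=1}^d\theta_k,\qquad \dim\ker(H-E)=\#\{k:\theta_k=1\}. \tag{5}$$

*In particular,*

$$\mathcal V(E)-\frac d2\le N_<(E)\le N_\le(E)\le\mathcal V(E)+\frac d2,$$

*and each outer inequality is an equality exactly when $E$ is an eigenvalue of multiplicity $d$.*

The example $h=(p^2+q^2)I$ shows that $d/2$ is optimal. For $d=2$ the theorem gives

$$j\le\mathcal V(E_j)\le j+1\qquad\text{whenever }E_j\ge E_*,$$

so there is one eigenvalue for each unit of phase volume. The following cases are computed at the end of Section 3.

**(i) Any $d$-level system linearly coupled to one mode.** This includes the anisotropic Rabi and Dicke models. For $H=a^\dagger a+Ga^\dagger+G^*a+M$, with $G$ arbitrary and $M$ Hermitian, the theorem applies for $E\ge\lambda_{\max}(M)-\frac12$, and

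$$\mathcal V(E)=d\,(E+\tfrac12)+\operatorname{tr}(G^*G-M). \tag{6}$$

**(ii) The two-photon Rabi model.** Let $H=a^\dagger a+g\sigma_x(a^2+a^{\dagger2})+\Delta\sigma_z+\epsilon\sigma_x$ with $|g|<\frac12$. The theorem applies for $E\ge\sqrt{\Delta^2+\epsilon^2}-\frac12$, and $\mathcal V(E)=(2E+1)/\sqrt{1-4g^2}$.

**(iii) The non-commutative harmonic oscillator** of Parmeggiani and Wakayama [PW]. Here $h=\frac12\operatorname{diag}(\alpha,\beta)(p^2+q^2)+\sigma_y\,qp$ with $\alpha,\beta>0$ and $\alpha\beta>1$. Since $E_*=0$, *every* eigenvalue satisfies

$$j\le\frac{\alpha+\beta}{\sqrt{\alpha\beta(\alpha\beta-1)}}\,E_j\le j+1. \tag{7}$$

Ichinose and Wakayama [IW] proved the leading asymptotics in (7). Their eigenvalue enclosures have width growing linearly in $j$ when $\alpha\ne\beta$.

### Method

For Theorem C we construct a solution of the matrix Riccati equation that is a Herglotz function of the complexified *position*. Its total mass can be computed algebraically, and it counts eigenvalues. Theorem B(1) follows from a maximum principle in parameter space: a simple eigenvalue has no critical point with $g\Delta\ne0$, and a crossing of levels $j$ and $j+1$ occurs at height exactly $j/2$.

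The classical tools are Hille's Green transform [Hi], Milne's phase method [Mi], the trigonometric form of Hamiltonian systems due to Barrett, Reid and Došlý, and Thomas–Reiche–Kuhn sum rules in the style of Harrell and Stubbe [HaS].

## 2. Herglotz solutions of the Riccati equation

Consider

$$\mathcal H=(p+b(q))^2+V(q),\qquad b=b_1q+b_0,\qquad V=V_2q^2+V_1q+V_0, \tag{8}$$

with Hermitian $d\times d$ coefficients and $V_2>0$. Put $D=d/dq+ib$. The quadratic form

$$\mathfrak h[u]=\int\big(|Du|^2+u^*Vu\big)\,dq$$

has domain $\{u:\ u',qu\in L^2\}$ and core $C_c^\infty$. The spectrum is discrete. Let $n_-(\mathcal H)$ be the number of negative eigenvalues.

With $v=Du$, the equation $\mathcal Hu=0$ reads

$$u'=v-ibu,\qquad v'=Vu-ibv. \tag{9}$$

Its solutions are entire in $q=t+iy$. The *flux* of a solution is $\Phi(q)=\operatorname{Im}\,u(q)^*v(q)$. Along a path $q(s)$ with velocity $e\in\mathbb C$, equation (9) gives

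$$\frac{d}{ds}\,u^*v=\bar e\,|v|^2+e\,u^*Vu+i\,u^*(\bar e\,b^*-e\,b)\,v. \tag{10}$$

In particular $\Phi$ is constant on the real axis.

Suppose that no nonzero element of some $d$-dimensional space of solutions has $u(q_0)=0$. Then near $q_0$ these solutions satisfy $v=mu$ for a holomorphic matrix $m$, and

$$\Phi=u^*(\operatorname{Im}m)u,\qquad m'+m^2+i[b,m]=V. \tag{11}$$

A *Herglotz function* is a holomorphic matrix function on $\{y>0\}$ with $\operatorname{Im}m=(m-m^*)/2i\ge0$. It has a representation [GT]

$$m(q)=Kq+L_0+\int_{\mathbb R}\Big(\frac1{t-q}-\frac t{1+t^2}\Big)\,d\Sigma(t), \tag{12}$$

where $K\ge0$, $L_0$ is Hermitian, and $\Sigma\geq 0$ is a matrix measure with $\int(1+t^2)^{-1}d\Sigma<\infty$. The measure is the vague limit of $\pi^{-1}\operatorname{Im}m(t+iy)\,dt$ as $y\downarrow0$.

**Lemma 1.** *Let $\tau=\pm1$, and let $m$ be a Herglotz function satisfying $\tau m'+m^2+i[b,m]=V$. Then $K$ is the unique positive definite solution of $K^2+i[b_1,K]=V_2$. The map*

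$$\mathcal L(Z)=(K+ib_1)Z+Z(K-ib_1)$$

*is invertible, and $\Sigma(\mathbb R)=R+\frac\tau2I$, where*

$$L=\mathcal L^{-1}\big(V_1-i[b_0,K]\big),\qquad R=\mathcal L^{-1}\big(L^2+i[b_0,L]-V_0\big). \tag{13}$$

*Proof.* Let $q=iy$ with $y\to\infty$. By (12) and dominated convergence, $m/q\to K$ and $m'\to K$. Dividing the equation by $q^2$ gives $K^2+i[b_1,K]=V_2$. If $K\xi=0$, then $\xi^*V_2\xi=0$. Hence $K>0$.

If $\tilde K>0$, then both $K+ib_1$ and $\tilde K-ib_1$ have spectrum in the open right half-plane. So the Sylvester map $Z\mapsto(K+ib_1)Z+Z(\tilde K-ib_1)$ is invertible. If $\tilde K$ is a second solution, this map annihilates $K-\tilde K$, which proves uniqueness. Taking $\tilde K=K$ shows that $\mathcal L$ is invertible. Since $\mathcal L$ commutes with taking adjoints, $L$ and $R$ are Hermitian.

Write $m=Kq+r$, so that $r=o(y)$. The equation becomes

$$q\,\mathcal L(r-L)=V_0-\tau m'-r^2-i[b_0,r].$$

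Dividing by $q$ gives $\|r\|\le C+o(1)\|r\|$. Thus $r$ is bounded, and the same equation then gives $r\to L$. Since $\mathcal L(I)=2K$, it now gives $q(r-L)\to-(R+\frac\tau2I)$. Therefore

$$\int\frac{y^2}{t^2+y^2}\,d\Sigma(t)=y\big(\operatorname{Im}m(iy)-yK\big)\longrightarrow R+\frac\tau2I.$$

Monotone convergence completes the proof. ∎

## 3. Proof of Theorem C

Fix $E\ge E_*$. After a translation of phase space, which is implemented by a unitary operator, we may assume $h(0,0)\le E_*$. The operator

$$\mathcal H=A_1^{-1/2}(H-E)A_1^{-1/2}$$

has the form (8). Positivity of $V_2$ follows from (4) by taking a Schur complement. The inequality $h(0,0)\le E$ becomes

$$V_0+b_0^2\le0. \tag{14}$$

Congruence preserves the negative index and the nullity, both of the operator and of its symbol. In particular $n_-(\mathcal H)=N_<(E)$.

### Step 1. A Herglotz solution exists

**Lemma 2.** *Under (14), the Riccati equation (11) has a solution that is holomorphic near $\{y\ge0\}$ and satisfies $\operatorname{Im}m>0$ on $\{y\ge0\}$.*

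*Proof.* We use the flow $\dot q=\bar q$. Its orbits $te^s+iye^{-s}$ lie on the hyperbolas $ty=\text{const}$. We have

$$qb^*-\bar qb=2iy\,b_0,\qquad \operatorname{Im}(\bar qV)=y\,(|q|^2V_2-V_0).$$

So (10) with $e=\bar q$ gives the key identity

$$\dot\Phi=y\Big(|v-ib_0u|^2+|q|^2\,u^*V_2u-u^*(V_0+b_0^2)u\Big). \tag{15}$$

By (14), $\dot\Phi\ge0$ in the upper half-plane. In particular $\Phi(iy)$ is nonincreasing for $y\geq 0$.

Let $\Lambda_n$ be the $d$-dimensional space of solutions with $u(in)=0$. Its elements satisfy $\Phi(iy)\ge0$ for $0\le y\le n$. Let $\Lambda$ be a subsequential limit of the $\Lambda_n$ in the Grassmannian. Every element of $\Lambda$ satisfies $\Phi(iy)\ge0$ for all $y\ge0$.

Fix a nonzero solution in $\Lambda$. Integrating (15) along the imaginary axis gives

$$0<\int_0^\infty\big(|v-ib_0u|^2+y^2u^*V_2u\big)(iy)\,dy\le\Phi(0).$$

Hence $\Phi>0$ on the real axis. Also, there is a sequence $y_k\to\infty$ with $y_k|u(iy_k)|+|v(iy_k)|\to0$.

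Now fix $q=t+iy$ with $y>0$. For large $k$, the points $q_k=ty/y_k+iy_k$ lie on the backward orbit of $q$. The segment from $iy_k$ to $q_k$ has length $O(1/y_k)$. On this segment $(y_ku,v)$ solves a linear system with coefficients of size $O(y_k)$. By Gronwall's inequality, $\Phi(q_k)\to0$. Since $u$ is entire and not identically zero, (15) gives $\Phi(q)>0$.

Thus $\Phi>0$, and hence $u\ne0$, on the closed upper half-plane. Now apply (11) to $\Lambda$. ∎

On the real axis write $m=X+iP$, with $X$ Hermitian and $P>0$. Lemma 1 gives

$$\frac1\pi\int_{\mathbb R}\operatorname{tr}P\,dt=\operatorname{tr}R+\frac d2. \tag{16}$$

### Step 2. Counting eigenvalues

The Hermitian and anti-Hermitian parts of (11) are

$$X'+i[b,X]+X^2-P^2=V,\qquad P'+i[b,P]+XP+PX=0.$$

Let $F$ solve $F'=(X-ib)F$ with $F(0)=P(0)^{-1/2}$. The second equation shows that $F^*PF=I$. Thus $\Theta=(F^*F)^{-1}$ is positive definite, and $\operatorname{tr}\Theta=\operatorname{tr}P$ is integrable.

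In the variables $\phi=F^{-1}u$ and $\chi=F^*(v-Xu)$, system (9) becomes

$$\phi'=\Theta\chi,\qquad\chi'=-\Theta\phi,\qquad\text{that is,}\qquad(\chi\pm i\phi)'=\pm i\Theta\,(\chi\pm i\phi).$$

Let $W_\pm(t,s)$ be the unitary propagators of these two equations, and put $U(t,s)=W_-^*W_+$. A solution with $u(s)=0$ satisfies $2i\phi(t)=(W_+-W_-)\chi(s)$. So the solutions with $u(s)=u(t)=0$ correspond to $\ker(U(t,s)-I)$. Differentiation gives

$$\partial_tU=2i\,\big(W_-^*\Theta(t)W_-\big)\,U,\qquad-\partial_sU=i\big(\Theta(s)+U\Theta(s)U^*\big)\,U.$$

By analytic perturbation theory, the eigenvalues of $U$ rotate strictly counterclockwise when $t$ increases or $s$ decreases. They start from $1$ at $t=s$, and their total rotation is $2\int_s^t\operatorname{tr}P$. Write them as $e^{2\pi i\theta_k(t,s)}$ with $\theta_k(t,s)\in(0,1]$.

The Morse index theorem [Re] says that the number of negative Dirichlet eigenvalues on $[s,t]$ equals the number of points of $(s,t)$ conjugate to $s$, with multiplicity. This number is

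$$\sum_{s<t'<t}\dim\ker\big(U(t',s)-I\big)=\frac1\pi\int_s^t\operatorname{tr}P-\sum_k\theta_k(t,s).$$

Take $[s,t]=[-T,T]$. Since $C_c^\infty$ is a form core, the left side equals $n_-(\mathcal H)$ for large $T$.

Since $\Theta$ is integrable, $U(T,-T)$ converges to a unitary matrix $U_\infty$. Write the eigenvalues of $U_\infty$ as $e^{2\pi i\theta_k}$ with $\theta_k\in(0,1]$. They are approached counterclockwise, so $\sum_k\theta_k(T,-T)\to\sum_k\theta_k$. With (16) we obtain

$$n_-(\mathcal H)=\operatorname{tr}R+\frac d2-\sum_k\theta_k. \tag{17}$$

Next we identify the kernel. The limits $\phi(\pm\infty)$ exist, and the solutions with $\phi(+\infty)=0$ form a space of dimension $d$. If $u\in L^2(0,\infty)$, then

$$|\phi|=(u^*Pu)^{1/2}\le(\operatorname{tr}P)^{1/2}|u|$$

is integrable on $(0,\infty)$, so $\phi(+\infty)=0$.

Conversely, there are at least $d$ independent solutions with $u',qu\in L^2(0,\infty)$. To obtain them, take $T$ so large that the form is coercive on $[T,\infty)$, and minimize it with $u(T)$ prescribed. These solutions therefore span the space where $\phi(+\infty)=0$. The same holds at $-\infty$. Hence

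$$\dim\ker\mathcal H=\dim\ker(U_\infty-I)=\#\{k:\theta_k=1\}.$$

### Step 3. The phase volume

It remains to show that $\operatorname{tr}R=\mathcal V(E)$. For $\lambda>0$, replace $(b_0,V_1,V_0)$ by $(\lambda b_0,\lambda V_1,\lambda^2V_0)$, and call the resulting operator $\mathcal H_\lambda$. Condition (14) is preserved, and by (13) the matrix $R$ becomes $\lambda^2R$. So (17) gives

$$n_-(\mathcal H_\lambda)=\lambda^2\operatorname{tr}R+O(1).$$

On the other hand, $\lambda^{-2}\mathcal H_\lambda$ is unitarily equivalent to $(\hbar p+b)^2+V$ with $\hbar=\lambda^{-2}$. The leading term of the semiclassical Weyl law states that

$$\hbar\,n_-\big((\hbar p+b)^2+V\big)\longrightarrow\mathcal V(E)\qquad(\hbar\to0).$$

This standard fact follows by Dirichlet–Neumann bracketing on short intervals with frozen coefficients, because the set $\{\det(h-E)=0\}$ has measure zero.

Hence $\operatorname{tr}R=\mathcal V(E)$, which proves (5). The energy $E$ enters (13) only through $V_0$, and it does so affinely. So $\mathcal V$ is affine on $[E_*,\infty)$. This proves Theorem C. ∎

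### The examples

If $b_1=0$, then $K=V_2^{1/2}$, and (13) gives

$$\operatorname{tr}R=\tfrac12\operatorname{tr}\big[K^{-1}(L^2+i[b_0,L]-V_0)\big].$$

In (i), write $G=G_1+iG_2$ with $G_1,G_2$ Hermitian. For $\mathcal H=2(H-E)$ we have

$$K=I,\qquad b_0=\sqrt2G_2,\qquad L=\sqrt2G_1,\qquad V_0=2M-2E-1-2G_2^2.$$

Condition (14) reads $E\ge\lambda_{\max}(M)-\frac12$, and (6) follows.

In (ii), $A_1=\frac12-g\sigma_x$, $A_3=\frac12+g\sigma_x$ and $b=L=0$. This gives $\operatorname{tr}R=\frac12\operatorname{tr}[(A_1A_3)^{-1/2}(E-A_6)]=(2E+1)/\sqrt{1-4g^2}$.

In (iii), polar coordinates give

$$\mathcal V(E)=\frac E{2\pi}\int_0^{2\pi}\frac{\alpha+\beta}{\alpha\beta-\sin^22\varphi}\,d\varphi=\frac{(\alpha+\beta)E}{\sqrt{\alpha\beta(\alpha\beta-1)}}.$$

**Proof of Theorem B(2).** Put $E=(j-1)/2-g^2$. The hypothesis says that $E\ge\sqrt{\Delta^2+\epsilon^2}-\frac12$. By (6), $\mathcal V(E)=2E+1+2g^2=j$. By (5), $N_<(E)<j+1$. Hence $N_<(E)\le j$, which means $E_j\ge E$. ∎

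## 4. The height of a level crossing

From now on $H$ is the Rabi Hamiltonian (1), and no threshold is assumed. With $x=E+g^2$,

$$2(H-E)=p^2+(q+\Gamma)^2-\mu,\qquad\Gamma=\sqrt2\,g\sigma_x,\qquad\mu=2x+1-2\Delta\sigma_z-2\epsilon\sigma_x. \tag{18}$$

An eigenfunction $\psi$ satisfies $(|\psi|^2)''\ge q^2|\psi|^2$ for large $|q|$. So it decays faster than any exponential, and by the differential equation so do its derivatives.

**Proposition 3.** *Every eigenvalue of $H$ has multiplicity at most two. If $E$ is a double eigenvalue, then $N_<(E)=2(E+g^2)$.*

The double eigenvalues were classified in [Ku, KRW]. For $\epsilon=0$ the index formula was obtained in [BL] from constraint polynomials. The proof below is independent of those results.

*Proof.* A Fourier transform turns (18) into an operator $\mathcal H$ of the form (8), with $b=\Gamma$ and $V=q^2-\mu$. Let $0\ne u\in\ker\mathcal H$. By the decay of eigenfunctions, $u$ and $v=Du$ tend to zero at both ends of every horizontal line. By (10) with $e=1$,

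$$\partial_t\Phi(t+iy)=2ty\,|u|^2.$$

Hence $\Phi=0$ on $\mathbb R$, and $\Phi<0$ for $y>0$. In particular $u(q)\ne0$ for $y>0$. So the multiplicity is at most two.

Suppose that it equals two. Let $Y$ be the $2\times2$ matrix whose columns form a basis of $\ker\mathcal H$, and put

$$m=-(DY)Y^{-1}.$$

This function is meromorphic on $\mathbb C$, Herglotz, and Hermitian on $\mathbb R$ away from its poles. So its real poles $t_k$ are simple, and $\Sigma=\sum_kR_k\delta_{t_k}$, where $m=R_k/(t_k-q)+O(1)$ near $t_k$ and $R_k\ge0$.

By (11),

$$-m'+m^2-i[\Gamma,m]=q^2-\mu. \tag{19}$$

The double-pole terms give $R_k^2=R_k$, so each $R_k$ is an orthogonal projection. Apply Lemma 1 with $\tau=-1$ and $b=-\Gamma$. Here $K=I$, $L=0$ and $R=\mu/2$, so $\sum_kR_k=(\mu-I)/2$. Taking the trace gives

$$\sum_k\operatorname{rank}R_k=2x.$$

In particular there are finitely many real poles. We show that this sum of ranks equals $n_-(\mathcal H)$.

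*Upper bound.* Let $f\in C_c^\infty$ satisfy $R_kf(t_k)=0$ for all $k$. Then $mf$ is smooth, and (19) gives

$$|Df+mf|^2=|Df|^2+f^*Vf+(f^*mf)'.$$

So $\mathfrak h[f]\ge0$. These functions have codimension $2x$ in a form core. Hence $n_-(\mathcal H)\le2x$.

*Lower bound.* The function $mY=-DY$ is entire, so $R_kY(t_k)=0$. Thus $\dim\ker Y(t_k)\ge\operatorname{rank}R_k$. The functions

$$f_{k,c}=\mathbf 1_{(-\infty,t_k]}\,Yc,\qquad c\in\ker Y(t_k),$$

lie in the form domain and span a space $\mathcal Z$ of dimension at least $2x$. If $t_k\le t_l$, then $\mathfrak h(f_{k,c},f_{l,c'})=\mathfrak h(f_{k,c},Yc')=0$. So $\mathfrak h$ vanishes on $\mathcal Z$.

Suppose $\dim\mathcal Z>n_-(\mathcal H)$. Then some nonzero $f\in\mathcal Z$ is orthogonal to the negative spectral subspace, and $\mathfrak h[f]=0$ forces $f\in\ker\mathcal H$. This is impossible, since $f$ vanishes on a half-line. Hence $n_-(\mathcal H)\ge2x$. ∎

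## 5. The maximum principle

The function $x_j(g,\Delta,\epsilon)$ is continuous. It is real-analytic wherever the eigenvalue is simple.

**Proposition 4.** *If $g\Delta\ne0$ and $x_j$ is simple, then the gradient of $x_j$ with respect to $(g,\Delta,\epsilon)$ is nonzero.*

*Proof.* Assume that the gradient vanishes. We shall construct two independent eigenfunctions.

Use the real orthogonal change of basis that exchanges $\sigma_x$ and $\sigma_z$. Then $\Gamma=\operatorname{diag}(\gamma,-\gamma)$ with $\gamma=\sqrt2g$. The eigenfunction $u=(u_1,u_2)^T$ can be taken real, with $\int|u|^2=2$. It satisfies $u''=Vu$, where now $V=(q+\Gamma)^2-\mu$. This matrix is real symmetric, with

$$V_{12}=2\Delta,\qquad V_{11}-V_{22}=4\gamma q+4\epsilon.$$

*Step 1: three moment identities.* By the Hellmann–Feynman formula, the vanishing of the derivatives in $\Delta$, $\epsilon$ and $g$ gives

$$\int u_1u_2=0,\qquad\int u_1^2=\int u_2^2=1,\qquad\int(q+\gamma)u_1^2=\int(q-\gamma)u_2^2.$$

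Put $\omega=\int u_1'u_2$. Multiply the $i$th component of $u''=Vu$ by $u_i'$ and integrate. This gives

$$\int(q+\gamma)u_1^2=2\Delta\omega,\qquad\int(q-\gamma)u_2^2=-2\Delta\omega.$$

Since $\Delta\ne0$, both integrals vanish and $\omega=0$. Finally,

$$0=\int(u_1''u_2-u_2''u_1)=4\gamma\int q\,u_1u_2,$$

and $\gamma\neq0$. Altogether,

$$\int uu^T=I,\qquad\int q\,uu^T=-\Gamma,\qquad\int u\,u'^T=0. \tag{20}$$

*Step 2: an endomorphism of the solution space.* For $\operatorname{Im}z>0$ define

$$S_0(z)=\int\frac{uu^T}{z-t}\,dt,\qquad S_1(z)=\int\frac{u\,u'^T}{z-t}\,dt,\qquad S_2(z)=\int\frac{u'u'^T}{z-t}\,dt-(z+\Gamma).$$

The Cauchy transform commutes with differentiation, and

$$V(t)=V(z)-(z-t)(z+t+2\Gamma).$$

By (20),

$$\int uu^T(z+t+2\Gamma)\,dt=z+\Gamma,$$

$$\int\big[(z+t+2\Gamma)\,u\,u'^T+u'u^T(z+t+2\Gamma)\big]\,dt=\int t\,(uu^T)'\,dt=-I.$$

These terms cancel the contributions of $z+\Gamma$ in $S_2$, and we obtain

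$$S_0'=S_1+S_1^T,\qquad S_1'=S_2+S_0V,\qquad S_2'=VS_1+S_1^TV.$$

Equivalently,

$$\mathcal M'=[\mathcal A,\mathcal M],\qquad\mathcal M=\begin{pmatrix}-S_1&S_0\\-S_2&S_1^T\end{pmatrix},\qquad\mathcal A=\begin{pmatrix}0&I\\V&0\end{pmatrix}.$$

Therefore multiplication by $\mathcal M(z)$ sends solutions $(w,w')$ of $w''=Vw$ to solutions. It defines a single linear map $\mathcal T$ on the four-dimensional complex solution space.

*Step 3: behaviour at both ends of the real line.* The Cauchy transform of a Schwartz function $f$ extends smoothly to the real axis. There it equals $z^{-1}\int f+O(z^{-2})$ as $z\to\pm\infty$. In the coordinates $(zw(z),w'(z))$, the matrix of $\mathcal T$ is therefore

$$\begin{pmatrix}-S_1&zS_0\\-S_2/z&S_1^T\end{pmatrix}\longrightarrow\begin{pmatrix}0&I\\I&0\end{pmatrix}\qquad(z\to\pm\infty).$$

So $\mathcal T$ has characteristic polynomial $(\lambda^2-1)^2$, and $\ker(\mathcal T+1)^2$ has dimension two.

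For $w$ in this kernel, the limit gives $|zw+w'|=o(|zw|+|w'|)$. Hence $w'=-zw+o(|zw|)$, and

$$(|w|^2)'=-(2+o(1))\,z\,|w|^2\qquad(z\to\pm\infty).$$

Thus $w$ has Gaussian decay at both ends. The eigenvalue is therefore double, a contradiction. ∎

**Proof of Theorem B(1).** Call a parameter point *special* if $g\Delta=0$ or if $x_j$ is double. We first show that at a special point $x_j\le j/2$, with equality only if $x_j=x_{j+1}$.

If $x_j$ is double, Proposition 3 gives $2x_j=N_<(E_j)\le j$. Equality holds exactly when $x_j=x_{j+1}$. This also proves the "if" part of the equality statement.

If $g\Delta=0$, the shifted spectrum is $\{n\pm r:n\ge0\}$, where $r=\sqrt{\Delta^2+\epsilon^2}$. Then

$$j\ge N_<(E_j)=\lceil x_j+r\rceil_++\lceil x_j-r\rceil_+\ge2x_j.$$

If $j=2x_j$, then both $x_j\pm r$ are nonnegative integers and $N_<(E_j)=j$. So $x_j=x_{j+1}$.

Next we show that for each $\eta>0$ the set $\{x_j\ge j/2+\eta\}\subset\mathbb R^3$ is compact. We apply the min–max principle twice.

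First let $e$ be a unit eigenvector of $\Delta\sigma_z+\epsilon\sigma_x$ with eigenvalue $-r$. On $e\otimes L^2$, the form of $H$ is that of the displaced oscillator $a^\dagger a+g\langle e,\sigma_xe\rangle(a+a^\dagger)-r$. Hence

$$x_j\le j+g^2-r. \tag{21}$$

Second, take as trial space the span of the first $j+1$ eigenvectors of the Hamiltonian with $\Delta=0$. These are eigenvectors of $\sigma_x$ multiplied by Hermite functions of degree at most $j$ centred at $\mp\sqrt2g$. The matrix elements of $\sigma_z$ between them are polynomials in $g$ times $e^{-2g^2}$. The case $\Delta=0$ has been proved, so

$$x_j\le j/2+C_j|\Delta|e^{-g^2}. \tag{22}$$

On the set in question, (21) gives $r\le j/2+g^2$. Then (22) bounds $|g|$, and so $r$ is bounded too. The set is closed, hence compact.

Suppose now that $\sup x_j>j/2$. By compactness the supremum is attained. By Proposition 4 a maximum point is special, so $x_j\le j/2$ there. This is a contradiction, and therefore $x_j\le j/2$ everywhere.

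Finally, any point with $x_j=j/2$ is a maximum point. It is therefore special, and $x_j=x_{j+1}$. ∎

## 6. Gaps, and the proof of Theorem A

Let $(\psi_i)$ be an orthonormal eigenbasis of $H$, and put $w_{ik}=|\langle\psi_k,a^\dagger\psi_i\rangle|^2$.

**Lemma 5.** *Let $g\Delta\ne0$, and let $S$ be a finite nonempty set of indices. Then there are $i\in S$ and $k\notin S$ with $w_{ik}+w_{ki}>0$ and $E_k-E_i<1$.*

*Proof.* Since $[H,a^\dagger]=a^\dagger+g\sigma_x$, we have $[a,[H,a^\dagger]]-[a,a^\dagger]=0$. Taking the expectation in $\psi_i$ gives

$$\sum_k\big[(E_k-E_i-1)\,w_{ik}+(E_k-E_i+1)\,w_{ki}\big]=0.$$

The series converges absolutely because $\psi_i$ is a Schwartz function. The summand is antisymmetric in $(i,k)$. So its sum over $i\in S$ and $k\notin S$ also vanishes.

If the lemma fails, every term in that sum is nonnegative. It follows that $w_{ki}=|\langle\psi_k,a\psi_i\rangle|^2=0$ for all $i\in S$ and $k\notin S$. So the finite-dimensional space $\operatorname{span}\{\psi_i:i\in S\}$ is invariant under both $H$ and $a$. The identities

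$$[H,a]=-a-g\sigma_x,\qquad[H,\sigma_x]=2i\Delta\sigma_y,\qquad\sigma_x\sigma_y=i\sigma_z,\qquad[H,\sigma_z]=-2i\sigma_y(\sqrt2gq+\epsilon)$$

show in turn that it is invariant under $\sigma_x$, $\sigma_y$, $\sigma_z$ and $q$. But $q$ has no eigenvectors in $L^2$, a contradiction. ∎

**Proof of Theorem B(3).** For $g\Delta\ne0$, apply Lemma 5 with $S=\{0,\dots,j\}$. The weak inequality for all parameters follows by continuity. ∎

**Proof of Theorem A.** If $\Delta=0$, then $E_n^\pm=n-g^2$ and (3) is strict. The case $g=0$ follows by continuity. So for the proof of (3) we assume $g\Delta\neq0$.

We recall an interlacing observed in [BL]. Each parity sector is a problem on the half-line $q>0$, with a Dirichlet condition on one of the two components. The form domain with Dirichlet conditions on both components has codimension one in each. By min–max, $E_n^\pm\le E_{n+1}^\mp$. Hence

$$\{E_n^+,E_n^-\}=\{E_{2n},E_{2n+1}\}. \tag{23}$$

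*First inequality.* By (23) and Theorem B(3), $|E_n^+-E_n^-|<1$.

*Second inequality.* Suppose that $E_{n+1}^s-E_n^s\ge2$ for some parity $s$. Choose an eigenbasis of states of definite parity. Let $S$ consist of the states of parity $s$ with energy at most $E_n^s$, together with the states of parity $-s$ with energy at most $E_n^s+1$.

Since $a^\dagger$ reverses parity, $w_{ik}+w_{ki}>0$ only for states of opposite parity. Every pair $i\in S$, $k\notin S$ of opposite parity has $E_k-E_i\ge1$. This contradicts Lemma 5.

*Third inequality.* By (23) and Theorem B(1),

$$E_n^\pm+g^2\le x_{2n+1}\le n+\tfrac12.$$

Equality would make $x=n+\frac12$ a double shifted eigenvalue. This is known to be impossible [KRW], and we include the short argument. In the Bargmann representation, eigenfunctions are entire solutions of

$$(z+g\sigma_x)f'=(E-\Delta\sigma_z-gz\sigma_x)f.$$

By Liouville's formula, the determinant of two independent solutions is a nonzero multiple of $(z^2-g^2)^x$. For $g\ne0$ this is entire only if $x$ is a nonnegative integer.

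*Interval counts.* For all $g$ and $\Delta$, each sequence $E_k^\pm+g^2$ starts at or below $\frac12$, has steps at most $2$, and tends to infinity. So it meets $[n,n+2)$ for every $n\ge0$, which gives $B_n^\pm+B_{n+1}^\pm\ge1$. Likewise $x_0\le0$ and $x_{j+1}-x_j\le1$, which gives $B_n^++B_n^-\ge1$. ∎
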